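# The Willmore Flow in $\mathbb L^3$ and the Boundary Value Problem for the Nonlinear Sigma Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gauss maps of space-like surfaces in Lorentz–Minkowski space, with prescribed boundary and prescribed normal along it, are the fields of a two-dimensional $O(2,1)$ Nonlinear Sigma Model whose solutions are Willmore surfaces. We solve this boundary value problem with no assumption on symmetry, energy or topology. The clamped Willmore flow of every compact space-like surface stays space-like, exists for all time and converges smoothly to a solution. Hence boundary data are attained by a solution as soon as they are attained by some space-like surface. The action then has an absolute minimizer, which is immersed and smooth up to the boundary, and the solutions with bounded action form a compact moduli space. The main tool is a rigidity theorem for solutions with finite action over a plane or a half-plane. Finally, cones over elastic curves in the de Sitter plane give solutions of arbitrarily large Morse index, so uniqueness fails.

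## 1. Introduction

The two-dimensional $O(2,1)$ Nonlinear Sigma Model is governed by the Dirichlet energy of maps from a surface into the hyperbolic plane or the de Sitter plane. Barros, Caballero and Ortega [2] studied a geometric form of it. The fields are Gauss maps of non-degenerate surfaces in the Lorentz–Minkowski space $\mathbb L^3$, the energy is measured with the induced metric, and both the boundary and the Gauss map along it are prescribed. They identified the solutions with Willmore surfaces and proposed the study of their moduli spaces as a program. As its first step, they reduced the rotational solutions to free elastic curves.

That work leaves open whether given boundary data are attained by any solution at all. We consider this question for space-like surfaces.

> **To decide which boundary data are attained by a space-like solution, whether the action reaches its minimum, and whether the moduli space of solutions is compact.**

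Three lines of earlier work bear on the problem.

- The conformal geometry of space-like Willmore surfaces was developed by Alías and Palmer [1] and by Ma and Wang [17]. Closed surfaces in general four-dimensional spacetimes are studied in [19]. We know of no general existence theorem for the boundary value problem in $\mathbb L^3$, and of no result on the corresponding flow.

- For second order equations there is a satisfactory theory. Bartnik and Simon [3] solved the Dirichlet problem for prescribed mean curvature, and Ecker [12] treated the mean curvature flow. The central difficulty is to keep the surface away from the light cone. For a fourth order equation, no maximum principle for the gradient is available to do this.

- In Euclidean space, Schätzle [23] constructed solutions of the clamped problem which may be branched and may pass through infinity. The flow of spheres converges up to the energy $8\pi$ [16] and can be singular above it [4]. With clamped boundary, Blatt and Schlierf [5] recently proved convergence in genus zero below explicit energy thresholds. They also observed, using [10], that some boundary data of discs are attained by no Willmore disc.

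We show that in $\mathbb L^3$ there is no threshold and no such obstruction. In Section 3 we classify the possible models of a singularity (Theorem 3.1).

> **A space-like Willmore graph with bounded and square integrable curvature, over a plane or over a half-plane with flat clamped data, is affine.**

In Section 4 we deduce that curvature cannot concentrate, either in the interior or at the boundary. Since the intrinsic distance on a space-like graph is at most the horizontal one, a curvature bound also keeps the surface away from the light cone. This leads, in Section 5, to the main result (Theorem 5.1).

> **The clamped Willmore flow of any compact space-like surface in $\mathbb L^3$ exists for all time and converges smoothly to a space-like Willmore surface with the same boundary data.**

It plays the role that the theorems of Eells–Sampson [13] and Hamilton [14] play when the metric of the source is fixed. Section 6 answers the problem stated above (Theorems 6.1–6.3).

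> **If the boundary data are attained by some space-like immersion of a compact surface $M$, then the action has an absolute minimizer among all such immersions. It is smooth up to the boundary and has no branch points. The solutions with action at most $E$ form a compact moduli space, on which the action takes finitely many values.**

For graphs over a plane domain, solvability is characterized by two explicit inequalities on the data. Section 7 shows that uniqueness cannot be added to these conclusions (Theorem 7.1).

> **There are space-like Willmore graphs over topological discs with arbitrarily large Morse index. Their boundary data are attained by at least two solutions.**

Several ideas come from earlier work. Rescaling a Willmore flow to obtain a stationary limit is due to Kuwert and Schätzle [15]. Pohozaev identities for clamped Willmore surfaces appear in [18, 10], and one is used in [5] to show that Euclidean boundary blow-ups have zero mean curvature along their boundary. We prove the Lorentzian counterpart of that step by a different estimate, which must also control the unbounded Gauss map. The passage from subconvergence to convergence follows [24, 9].

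The following table summarizes the comparison. Time-like surfaces, for which the equation is not elliptic, are not treated in this paper.

| Clamped problem | Surfaces in $\mathbb R^3$ | Space-like surfaces in $\mathbb L^3$ |
|---|---|---|
| Flow | Converges below energy thresholds in genus zero; may diverge [5] | Always converges |
| Solvability | Fails for some data of discs [10, 5] | Holds whenever a competitor exists |
| Variational solutions | Possibly branched or through infinity [23] | Compact, immersed, smooth up to the boundary |

## 2. Preliminaries and general setting

Throughout, $M$ is a compact connected surface with nonempty boundary, and *smooth* means smooth up to the boundary. The metric of $\mathbb L^3$ is $\langle\,,\rangle=dx_1^2+dx_2^2-dx_3^2$, and $\pi(x_1,x_2,x_3)=(x_1,x_2)$.

### 2.1. The model

Let $X:M\to\mathbb L^3$ be a space-like immersion, with metric $g$, area element $d\mu$ and future-pointing Gauss map $N:M\to\mathbb H^2$. We write $A=dN$ for the shape operator, $H=\operatorname{tr}A$, and $A^\circ$ for the trace-free part of $A$. Thus $H$ is twice the mean curvature used in [2]. The Gaussian curvature is $K=-\det A$, so $|A|^2=H^2+2K$. The action and the Willmore functional are
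$$\mathfrak S(X)=\int_M|A|^2\,d\mu,\qquad \mathfrak W(X)=\frac12\int_MH^2\,d\mu .$$
Both are invariant under isometries and dilations.

Under a normal variation $\dot X=fN$ one has
$$\dot g=2fA,\qquad \dot N=\nabla f,\qquad \dot H=\Delta f-|A|^2f. \tag{1}$$
Hence, for $\dot X=fN+\xi$ with $\xi$ tangent,
$$\big(\tfrac12H^2d\mu\big)^{\cdot}=\Big[f\,\mathcal E+\operatorname{div}\big(H\nabla f-f\nabla H+\tfrac12H^2\xi\big)\Big]d\mu,\qquad \mathcal E:=\Delta H-|A^\circ|^2H. \tag{2}$$
The sign of the last term of $\mathcal E$ is opposite to the Euclidean one.

*Boundary data* consist of an immersion $\gamma:\partial M\to\mathbb L^3$ and a future-pointing unit time-like field $N_o$ normal to it. Let $\mathbf I(\gamma,N_o)$ be the space of smooth space-like immersions with $X=\gamma$ and $N=N_o$ on $\partial M$.

Along a path in this space the geodesic curvature of the boundary does not change. By the Gauss–Bonnet formula, $\mathfrak S-2\mathfrak W$ is constant along the path. The divergence in (2) also integrates to zero. So, as in [2], the critical points of $\mathfrak S$ are the *Willmore surfaces*, those with $\mathcal E=0$. We also call them *solutions*.

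### 2.2. Space-like surfaces as graphs

For a space-like immersion $X$, the map $P=\pi\circ X$ is an immersion of $M$ in the plane. We use $x=P$ as local coordinates and give $M$ the resulting flat metric $\delta$. Derivatives in these coordinates are denoted by $D$ or by subscripts.

Then $X=(P,u)$ with $|Du|<1$. Let $\theta$ be the distance in $\mathbb H^2$ from $N$ to $e_3$, and put $v=\cosh\theta=(1-|Du|^2)^{-1/2}$. We have
$$g=\delta-du\otimes du,\qquad v^{-2}\delta\le g\le\delta,\qquad d\mu=v^{-1}dx,\qquad A_{ij}=v\,u_{ij},\qquad \Gamma^k_{ij}=-v^2u_ku_{ij}.$$
Two consequences will be used repeatedly. First, along any curve,
$$|d\theta|\le|A|\,ds_g\le|A|\,ds, \tag{3}$$
where $ds_g$ and $ds$ are the induced and the flat arc lengths. Second, where $\theta$ is bounded, bounds on $A,\dots,\nabla^kA$ are equivalent to bounds on $D^2u,\dots,D^{k+2}u$.

In these coordinates,
$$\mathcal E(u)=v\,g^{ij}g^{kl}u_{ijkl}+b_1(Du)*D^2u*D^3u+b_2(Du)*D^2u*D^2u*D^2u, \tag{4}$$
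where $*$ denotes a contraction and $b_1,b_2$ are real analytic on the open unit disc.

Given $X_0=(P,u_0)\in\mathbf I(\gamma,N_o)$, its *class* is the set of elements of $\mathbf I(\gamma,N_o)$ with the same projection $P$. We identify it with the convex set
$$\mathcal G(X_0)=\{u\in C^\infty(M):\ |Du|<1\text{ on }M,\ \ u=u_0\text{ and }Du=Du_0\text{ on }\partial M\}.$$
A variation $\dot u=\psi$ has normal component $v\psi N$, so $d\mathfrak W(u)[\psi]=\int_M\mathcal E(u)\,\psi\,dx$. The following lemma is proved in the Appendix.

**Lemma 2.1.** *Up to diffeomorphisms of $M$ that fix $\partial M$ pointwise, $\mathbf I(\gamma,N_o)$ consists of finitely many classes.*

### 2.3. The flow

The *Willmore flow* is $(\partial_tX)^\perp=-\mathcal E N$. Unless otherwise stated, we parametrize it so that $P$ does not depend on time. It then reads
$$v\,u_t=-\mathcal E(u), \tag{5}$$
and the clamped conditions keep $u$ and $Du$ fixed on $\partial M$. By (2),
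$$\frac d{dt}\mathfrak W=-\int_M\mathcal E^2\,d\mu. \tag{6}$$

By (4), this is a quasilinear parabolic problem with Dirichlet conditions and principal part $\partial_t+g^{ij}g^{kl}\partial_{ijkl}$. We use two standard facts about such problems.

- **Local existence** ([11] and [20, Chapter 5], with $p>6$). Each smooth $u_0$ with $|Du_0|<1$ has a unique maximal solution on $[0,T)$ which is locally of class $W^1_p(L_p)\cap L_p(W^4_p)$. It belongs to $C([0,T),C^3(M))$ and is smooth for $t>0$. If $T<\infty$, then $\max\theta+\|u\|_{C^4}$ is unbounded as $t\to T$.

- **Schauder estimates** [25]. The local estimates in parabolic Hölder spaces hold in the interior and up to the lateral boundary.

**Lemma 2.2.** *Let $u$ be a smooth solution of (5) on a parabolic cylinder. If the cylinder meets the boundary, assume that the boundary curve and the clamped data are controlled in every $C^k$. Then bounds on $u$, $\theta$ and $\nabla^kA$ for $0\le k\le3$ imply bounds on all derivatives of $u$ on any smaller cylinder with the same final time.*

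*Proof.* The derivatives $D^ku$ with $k\le5$ are bounded, and by (5) so is $u_t$. By interpolation, $Du$, $D^2u$ and $D^3u$ are uniformly Hölder continuous in space and time. Thus (5) is a linear, uniformly parabolic equation with Hölder coefficients and right-hand side. These involve at most three derivatives of $u$, so each application of the Schauder estimates gains one derivative. $\square$

## 3. Solutions with finite action over a plane or a half-plane

In this section $\Omega$ is either $\mathbb R^2$ or a closed half-plane. We do not assume that $|Du|$ stays away from $1$.

**Theorem 3.1.** *Let $u\in C^\infty(\Omega)$ satisfy $|Du|<1$ and $\mathcal E(u)=0$, and suppose that*
$$\sup_\Omega|A|<\infty,\qquad \int_\Omega|A|^2d\mu<\infty .$$
*If $\Omega$ is a half-plane, suppose also that $Du$ is constant on $\partial\Omega$. Then $u$ is affine.*

*Proof.* By (3), $\theta$ is bounded along any curve of finite $g$-length. Such a curve therefore has finite Euclidean length, so $g$ is complete. Choose compactly supported Lipschitz functions $0\le\eta_R\le1$ with $\eta_R\to1$ as $R\to\infty$ and $|\nabla\eta_R|\le1/R$.

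Let $\zeta$ be a compactly supported Lipschitz function with $\zeta H=0$ on $\partial\Omega$. Multiply $\Delta H=|A^\circ|^2H$ by $\zeta^2H$ and integrate by parts. As in Yau's $L^2$ argument [26], this gives
$$\int\zeta^2\big(|\nabla H|^2+2|A^\circ|^2H^2\big)d\mu\le4\int H^2|\nabla\zeta|^2d\mu. \tag{7}$$

**Case 1: the plane.** Take $\zeta=\eta_R$ and let $R\to\infty$. Then $H$ is constant and $HA^\circ=0$. If $H\ne0$, the graph is a complete simply connected surface of constant curvature $-H^2/4$. Its area is infinite, which contradicts $H\in L^2$. So $H=0$. By Calabi's theorem [6], an entire maximal graph is a plane.

**Case 2: the half-plane.** The boundary of the graph is a straight line along which $N$ is constant. Hence the outer unit conormal is a constant vector $a\in\mathbb L^3$. Along the whole graph, write $a=fN+a^\top$. Then
$$f=-\langle a,N\rangle,\qquad|a^\top|^2=1+f^2,\qquad\nabla f=-A\,a^\top .$$

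*Step 1: A conservation law.* Apply (2) to the translation by $a$. It shows that
$$Z=-f\,\nabla H-H\,A^\circ a^\top$$
is divergence free; compare [21]. On $\partial\Omega$ we have $f=0$ and $a^\top=a$. Moreover, $A$ annihilates the tangent to the boundary, so $Aa=Ha$. Thus
$$g(Z,a)=-\tfrac12H^2\quad\text{on }\partial\Omega .$$
Let $S_r\subset\Omega$ be the Euclidean semicircle of radius $r$ about a fixed point of $\partial\Omega$. The divergence theorem on the half-disc gives
$$\frac12\int_{\partial\Omega\cap B_r}H^2\,ds_g\le\int_{S_r}|Z|\,ds. \tag{8}$$

*Step 2: A weighted bound for $\nabla H$.* Put $\hat f=\min\{|f|,1\}$. This function vanishes on $\partial\Omega$, and $|\nabla\hat f|\le\sqrt2\,|A|$. So $\zeta=\hat f\eta_R$ is admissible in (7). Letting $R\to\infty$,
$$\int\hat f^2|\nabla H|^2d\mu\le16\,\sup|A|^2\int H^2d\mu<\infty .$$
Therefore $G=|A|^2+\hat f^2|\nabla H|^2$ is integrable with respect to $d\mu=v^{-1}dx$. Since $\int^\infty dr/r$ diverges, there are radii $r_j\to\infty$ with
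$$\varepsilon_j:=r_j\int_{S_{r_j}}G\,v^{-1}\,ds\longrightarrow0 .$$

*Step 3: The Gauss map is bounded on these semicircles.* Let $\Phi(\theta)=\int_0^\theta(\cosh\sigma)^{-1/2}d\sigma$. By (3) and the Cauchy–Schwarz inequality, the oscillation of $\Phi(\theta)$ on $S_{r_j}$ is at most
$$\int_{S_{r_j}}|A|\,v^{-1/2}ds\le(\pi\varepsilon_j)^{1/2}.$$
At the endpoints, $\theta$ takes its constant boundary value $\theta_o$. As $\Phi$ is strictly increasing, $\theta\le\theta_o+1$ on $S_{r_j}$ for large $j$.

*Step 4: Conclusion.* By Step 3, the functions $v$, $f$ and $|a^\top|$ are bounded on $S_{r_j}$ uniformly in $j$. In particular $|f|\le C\hat f$ there. Since $H$ is bounded, it follows that $|Z|\le CG^{1/2}$ on $S_{r_j}$. Hence the right-hand side of (8) at $r=r_j$ is at most $C\varepsilon_j^{1/2}$, and so $H=0$ on $\partial\Omega$.

Now $\zeta=\eta_R$ is admissible in (7). Thus $H$ is constant, and therefore zero. By the Codazzi equation, the Hopf differential is holomorphic. It vanishes along $\partial\Omega$, because there $A$ is trace-free and has a kernel. Hence it vanishes identically, and $A=0$. $\square$

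## 4. Absence of curvature concentration

We measure curvature by
$$\Lambda=\sum_{k=0}^3|\nabla^kA|^{1/(k+1)} .$$
Under the rescaling $X\mapsto\lambda X$, $t\mapsto\lambda^4t$, the flow is preserved and $\Lambda$ is divided by $\lambda$. The next result will be applied both to flows and to stationary solutions.

**Theorem 4.1.** *Fix an immersion $P:M\to\mathbb R^2$, and let $\lambda_j\to\infty$. Let $u_j$ be smooth clamped solutions of (5) on $M\times[t_j-\lambda_j^{-4},t_j]$. Assume that:*

1. *the boundary values of $u_j$ and $Du_j$ are bounded in every $C^k(\partial M)$, and $\theta$ is uniformly bounded on $\partial M$;*
2. *$\mathfrak S(u_j(t_j))\le E$ for some constant $E$, and $\mathfrak W(u_j(t_j-\lambda_j^{-4}))-\mathfrak W(u_j(t_j))\to0$;*
3. *$\Lambda\le\lambda_j$ on $M\times[t_j-\lambda_j^{-4},t_j]$.*

*Then $\lambda_j^{-1}\max_M\Lambda(\cdot,t_j)\to0$.*

*Proof.* Suppose instead that $\Lambda(p_j,t_j)\ge c\lambda_j$ along a subsequence, with $c>0$. Rescale by $\lambda_j$ and shift time. We obtain flows $X_j$ on $M\times[-1,0]$ with
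$$|\nabla^kA|\le1\quad(0\le k\le3),\qquad\Lambda(p_j,0)\ge c.$$
By (6) and scale invariance,
$$\int_{-1}^0\int_M\mathcal E^2\,d\mu\,dt\to0. \tag{9}$$
Let $d_j$ be the distance from $p_j$ to $\partial M$ in the induced metric at time $0$. After passing to a subsequence, one of the following two cases occurs.

**Case 1: $d_j\to\infty$.** Reparametrize the flows so that $\partial_tX_j=-\mathcal EN$, keeping the parametrization at time $0$. This is possible because the tangential velocity vanishes on $\partial M$.

Both $\mathcal E$ and $\nabla\mathcal E$ are uniformly bounded. By (1), the metrics $g(t)$ are uniformly equivalent for $t\in[-1,0]$, and $N(p_j,t)$ moves with bounded speed in $\mathbb H^2$. Apply an isometry of $\mathbb L^3$ preserving the time orientation so that $X_j(p_j,0)=0$ and $N(p_j,0)=e_3$. From now on, $\pi$ and $\theta$ refer to this new position. Then $X_j(p_j,t)$ and $\theta(p_j,t)$ are bounded uniformly in $j$ and $t$.

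The map $\pi\circ X_j(\cdot,t)$ is a local diffeomorphism which does not decrease lengths. So every straight segment issuing from $\pi X_j(p_j,t)$, of length less than $\operatorname{dist}_{g(t)}(p_j,\partial M)$, lifts uniquely from $p_j$. These lifts define a right inverse of the map on a disc $B_{R_j}(0)$, where $R_j\to\infty$ is independent of $t$. The inverse depends smoothly on $t$.

A portion of the flow is therefore the graph of a solution $w_j$ of (5) on $\Omega_j\times[-1,0]$, with $\Omega_j=B_{R_j}(0)$. The point $p_j$ lies over the origin at time $0$. By (3), $\theta\le C+|x|$ on this graph.

**Case 2: $d_j$ is bounded.** Let $q_j\in\partial M$ be nearest to $p_j$. Translate so that $X_j(q_j,0)=0$, and apply no Lorentz transformation.

Since $P$ is fixed, it embeds a neighborhood of $q_j$ of uniform size. After rescaling, these neighborhoods become plane domains $\Omega_j$ which subconverge smoothly to a half-plane. Over them the flows are graphs of clamped solutions $w_j$ of (5). By assumption 1, the clamped data subconverge smoothly to those of an affine function with slope less than $1$.

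By (3), $\theta\le C+C|x|$ on $\Omega_j\times[-1,0]$. Also, $\theta\le C+d_j$ along a shortest path from $q_j$ to $p_j$. This path thus has bounded Euclidean length, and $p_j$ lies over a bounded part of $\Omega_j$.

**Passage to the limit.** In both cases $w_j$, $\theta$ and $\nabla^kA$ for $k\le3$ are locally bounded, uniformly in $j$. By Lemma 2.2, a subsequence converges smoothly on compact sets to a space-like solution $w$ on $\Omega\times[-\frac12,0]$. Here $\Omega$ is the plane or a half-plane, and in the second case $Dw$ is constant on $\partial\Omega$.

By (9), $\mathcal E(w)=0$. At time $0$ we have $|A|\le1$ and $\int|A|^2d\mu\le E$. So $w(\cdot,0)$ is affine by Theorem 3.1. However, $\Lambda\ge c$ at a limit point of the $p_j$, which is a contradiction. $\square$

## 5. Global existence and convergence of the flow

We first record a gradient inequality.

**Lemma 5.1.** *Let $\bar u$ be a solution. There are $C,\sigma>0$ and $\vartheta\in(0,\frac12]$ such that every $u$ in the class of $\bar u$ with $\|u-\bar u\|_{W^{4,2}}\le\sigma$ satisfies*
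$$|\mathfrak W(u)-\mathfrak W(\bar u)|^{1-\vartheta}\le C\,\|\mathcal E(u)\|_{L^2}.$$

*Proof.* We use the Łojasiewicz–Simon inequality of [8], in the form given in [22, Theorem 1.2]. Let a Banach space $V$ embed densely in a Banach space $Y$, and let a functional be analytic near a critical point in $V$. Suppose its differential is analytic with values in $Y^*$, and its second differential at that point is a Fredholm operator $V\to Y^*$ of index zero. Then the above inequality holds near that point, with the $Y^*$ norm of the differential on the right.

Take $V=W^{4,2}\cap W^{2,2}_0(M)$, $Y=L^2(M)$, and the functional $\psi\mapsto\mathfrak W(\bar u+\psi)$. Its differential is $\mathcal E(\bar u+\psi)$.

In two dimensions $W^{3,2}$ is a Banach algebra contained in $C^1$. So analytic functions of $Du$ depend analytically on $\psi\in V$ near $0$, with values in $W^{3,2}$. Moreover, $D^2u\in C^0$ and $D^3u,D^4u\in L^2$. Hence the functional is analytic and, by (4), so is $\mathcal E$ with values in $L^2$.

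The linearization of $\mathcal E$ is $v\,g^{ij}g^{kl}\partial_{ijkl}$ plus lower order terms. It is strongly elliptic with smooth coefficients. Under Dirichlet conditions it is therefore Fredholm of index zero from $V$ to $L^2$. $\square$

**Theorem 5.1.** *Let $X_0=(P,u_0):M\to\mathbb L^3$ be any smooth space-like immersion. The clamped Willmore flow starting at $X_0$ exists for all $t\ge0$ and is uniformly space-like. As $t\to\infty$, it converges in $C^\infty(M)$ to a Willmore surface $X_\infty\in\mathcal G(X_0)$ with $\mathfrak S(X_\infty)\le\mathfrak S(X_0)$.*

*Proof.* Let $u$ be the maximal solution on $[0,T)$, and fix $t_0\in(0,T)$. By (6), both $\mathfrak W$ and $\mathfrak S$ are nonincreasing. In particular, $\mathfrak W(u(t))$ has a limit as $t\to T$.

*Step 1: The curvature is bounded.* Suppose that $\Lambda$ is unbounded on $M\times[t_0,T)$. Choose $(p_j,t_j)$ with
$$\lambda_j:=\Lambda(p_j,t_j)=\max_{M\times[t_0,t_j]}\Lambda\to\infty .$$
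Both $t_j$ and $t_j-\lambda_j^{-4}$ tend to $T$, so the loss of $\mathfrak W$ between these times tends to zero. All the assumptions of Theorem 4.1 hold for $u_j=u$ and large $j$. Its conclusion contradicts $\Lambda(p_j,t_j)=\lambda_j$.

*Step 2: The flow is global.* By (3) and Step 1,
$$\max_M\theta\le\max_{\partial M}\theta+\operatorname{diam}(M,\delta)\,\max_M|A|\le C\qquad\text{for }t\ge t_0 .$$
The function $u$ is bounded, since its boundary values are fixed and $|Du|<1$. Fix $t_1\in(t_0,T)$. Lemma 2.2 bounds $u(t)$ in every $C^k(M)$, uniformly for $t\in[t_1,T)$. Hence $T=\infty$.

*Step 3: The flow converges.* By (6) and these bounds, there are times $\tau_j\to\infty$ such that $u(\tau_j)$ converges smoothly to a solution $u_\infty\in\mathcal G(X_0)$. The function $e(t)=\mathfrak W(u(t))-\mathfrak W(u_\infty)$ decreases to zero. If it vanishes at a finite time, the flow is stationary from then on. So assume that $e>0$.

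By interpolation with the uniform $C^k$ bounds, there is $\rho>0$ such that Lemma 5.1 applies to $u(t)$ whenever $t\ge t_1$ and $\|u(t)-u_\infty\|_{L^2}\le\rho$. At such times, since $v$ is bounded,
$$-\frac d{dt}e^\vartheta=\vartheta\,e^{\vartheta-1}\int_M\mathcal E^2v^{-1}dx\ge c\,\|\mathcal E\|_{L^2}\ge c\,\|u_t\|_{L^2}.$$
As long as the flow stays in this ball after time $\tau_j$, integration gives
$$\|u(t)-u_\infty\|_{L^2}\le\|u(\tau_j)-u_\infty\|_{L^2}+c^{-1}e(\tau_j)^\vartheta .$$
The right-hand side tends to zero with $j$. So for large $j$ the flow never leaves the ball after $\tau_j$, and $u(t)\to u_\infty$ in $L^2$. By interpolation, it converges in every $C^k$. $\square$

**Remark.** If $X_0$ is invariant under the rotations about the $x_3$-axis, uniqueness for (5) shows that $X_\infty$ is too. By [2, Section 4], rotational solutions with time-like axis are generated by clamped free elastic curves in the anti de Sitter plane. Hence the boundary value problem for these curves has a space-like solution whenever some space-like curve in the half-plane model attains the clamped data.

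## 6. The moduli space of solutions with prescribed boundary

Let $\mathcal M(\gamma,N_o)$ be the set of solutions in $\mathbf I(\gamma,N_o)$, modulo diffeomorphisms that fix $\partial M$ pointwise. We give it the smooth topology.

**Theorem 6.1.**

1. *Fix $P$, and let $u_j$ be solutions with $\mathfrak S(u_j)\le E$. Suppose the boundary values of $u_j$ and $Du_j$ converge smoothly, and that the limit of $|Du_j|$ is less than $1$ on $\partial M$. Then a subsequence converges in $C^\infty(M)$ to a space-like solution.*
2. *For all boundary data and every $E$, the set $\{\mathfrak S\le E\}\subset\mathcal M(\gamma,N_o)$ is compact, and $\mathfrak S$ takes finitely many values on it.*

*Proof.* Regard the $u_j$ as stationary flows, and put $\lambda_j=\max\Lambda(u_j)$. If these numbers were unbounded, a subsequence would contradict Theorem 4.1. So $\Lambda$ is bounded, and by (3) so is $\theta$. Lemma 2.2 now gives the first assertion.

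Together with Lemma 2.1, this proves the compactness in the second assertion. If there were infinitely many values, we could find solutions $u_j$ in one class, with pairwise distinct actions, converging smoothly to a solution $\bar u$. Since $\mathcal E(u_j)=0$, Lemma 5.1 gives $\mathfrak W(u_j)=\mathfrak W(\bar u)$ for large $j$. As $\mathfrak S-2\mathfrak W$ is constant on the class, this is a contradiction. $\square$

**Theorem 6.2.** *The action attains its minimum on every class. If $\mathbf I(\gamma,N_o)$ is nonempty, the action attains its minimum on $\mathbf I(\gamma,N_o)$. In particular, $\mathcal M(\gamma,N_o)$ is nonempty if and only if $\mathbf I(\gamma,N_o)$ is nonempty.*

*Proof.* Take a minimizing sequence in a class. By Theorem 5.1, each term can be replaced by a solution in the same class whose action is not larger. By Theorem 6.1, these solutions subconverge smoothly to an element of the class, which is a minimizer. The second assertion follows from Lemma 2.1. $\square$

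For graphs over a plane domain, the condition for solvability can be read off from the data. Let $\Omega\subset\mathbb R^2$ be a bounded connected domain with smooth boundary, unit tangent $\tau$ and outer normal $\nu$. Let $d_\Omega(x,y)$ be the infimum of the lengths of paths in $\overline\Omega$ from $x$ to $y$.

**Theorem 6.3.** *Let $\varphi,\psi\in C^\infty(\partial\Omega)$. The problem*
$$\mathcal E(u)=0\ \text{ and }\ |Du|<1\ \text{ on }\overline\Omega,\qquad u=\varphi\ \text{ and }\ \partial_\nu u=\psi\ \text{ on }\partial\Omega$$
*has a solution $u\in C^\infty(\overline\Omega)$ if and only if*
$$(\partial_\tau\varphi)^2+\psi^2<1\ \text{ on }\partial\Omega,\qquad|\varphi(x)-\varphi(y)|<d_\Omega(x,y)\ \text{ for all distinct }x,y\in\partial\Omega .$$

*Proof.* Necessity follows from $\max|Du|<1$. For sufficiency, Theorem 6.2 shows that it is enough to find one smooth space-like graph with these data.

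Near the diagonal, the ratio $|\varphi(x)-\varphi(y)|/d_\Omega(x,y)$ stays away from $1$ by the first inequality. By the second inequality and compactness, it is bounded everywhere by some $\ell<1$. Hence
$$u_1(x)=\min_{y\in\partial\Omega}\big(\varphi(y)+\ell\,d_\Omega(x,y)\big)$$
is a Lipschitz extension of $\varphi$ with $|Du_1|\le\ell$.

Let $u_2$ be any smooth function with the data $(\varphi,\psi)$, and let $\rho$ be the distance to $\partial\Omega$. There is $\ell'\in[\ell,1)$ such that $|Du_2|\le\ell'$ in a thin collar. In that collar, $|u_1-u_2|\le2\rho$.

Fix $\varepsilon>0$ with $\ell'+2\varepsilon<1$. Since $\int_0d\rho/\rho$ diverges, there is a smooth cutoff $\chi(\rho)$ with values in $[0,1]$, supported in the collar, equal to $1$ near the boundary, and with $|\chi'|\le\varepsilon/\rho$. Then $\chi u_2+(1-\chi)u_1$ has gradient at most $\ell'+2\varepsilon$ and equals $u_2$ near $\partial\Omega$. Mollifying it away from the boundary gives the required graph. $\square$

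## 7. Unstable solutions and the failure of uniqueness

The equation $\Delta H=|A^\circ|^2H$ has a favorable sign, and the classes $\mathcal G(X_0)$ are convex. One might therefore expect each class to contain exactly one solution. We disprove this with cones over the free elastic curves of the de Sitter plane that appear in [2, Section 7].

**Theorem 7.1.** *For every $m\ge1$ there is a space-like Willmore graph, over a smoothly bounded topological disc in $\mathbb R^2$, whose second variation is negative definite on an $m$-dimensional space of compactly supported variations. Its boundary data are also attained by another Willmore graph over the same disc, with smaller action.*

*Proof.*

*Step 1: The cone.* Fix $b>0$, and let $k(s)$ solve
$$k'=\sqrt{p^2+b},\qquad k(0)=0,\qquad\text{where }p=\tfrac12k^2-1 .$$
Then $k$ maps a bounded interval $(-s_0,s_0)$ increasingly onto $\mathbb R$, and $k''=\frac12k^3-k$.

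Let $\alpha$ be a unit speed space-like curve with curvature $k$ in the de Sitter plane $\{\langle\alpha,\alpha\rangle=1\}$. Its Frenet equations are
$$\alpha'=\mathbf t,\qquad\mathbf t'=-\alpha+k\mathbf n,\qquad\mathbf n'=k\mathbf t,$$
where $\mathbf n$ is unit, time-like and future-pointing. The cone $X(r,s)=r\alpha(s)$, $r>0$, has metric $dr^2+r^2ds^2$, normal $\mathbf n$, and principal curvatures $0$ and $k/r$. For any such cone,
$$\mathcal E=r^{-3}\big(k''+k-\tfrac12k^3\big). \tag{10}$$
So our cone is Willmore.

By the Frenet equations, the vector $J=k'\mathbf t+k\alpha-\frac12k^2\mathbf n$ is constant. It is space-like, since $J=k'(0)\mathbf t(0)$. Choose the $x_1$-axis along $J$. As $\langle J,\alpha\rangle=k$, the first coordinate of $\alpha$ vanishes exactly once.

The polar angle of $\pi\circ\alpha$ is strictly monotone, because $\pi\circ X$ is an immersion. It ranges over an open interval on which the cosine vanishes only once, so this interval has length at most $2\pi$. Thus the cone is a graph over an open sector.

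*Step 2: The linearized operator.* Vary $\alpha$ in the direction $f(s)\mathbf n$. The cone then varies with normal velocity $rf$. By (1), the length element changes by $kf\,ds$, and
$$\dot k=f''+(1-k^2)f,\qquad(k'')^{\cdot}=(\dot k)''-2kfk''-(kf)'k'.$$
Let $\mathcal L$ be the linearization of $\mathcal E$ on normal variations of the cone. By (10), $\mathcal L(rf)=r^{-3}Lf$, where $Lf=(k'')^{\cdot}+(1-\frac32k^2)\dot k$. Substituting the equations for $k'$ and $k''$, we obtain
$$Lf=(Bf)'+Uf,\qquad Bf=f'''-\big(\tfrac52k^2-2\big)f',\qquad U=-\tfrac54k^4+\tfrac92k^2-2-3b .$$
The same equations give
$$B(k')=\tfrac14k^5-\tfrac32k^3+(2+3b)k,\qquad Bp=\big(\tfrac12k^3-2k\big)k' .$$
The derivative of the first expression is $-Uk'$. The derivative of the second is
$$\tfrac58k^6-\tfrac72k^4+\tfrac12(11+3b)k^2-2-2b=b-Up .$$
Hence $Lk'=0$ and $Lp=b$. The function
$$f_0=k'-p=\frac b{k'+p}$$
is therefore positive and bounded, and $Lf_0=-b$.

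*Step 3: A negative direction for the curve.* Choose $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and put $f=\eta(\varepsilon k)f_0$. For large $|k|$, the function $f_0$ is analytic in $k^{-2}$ and of order $k^{-2}$. Also, $d/ds=k'\,d/dk$, where $k'/k^2$ is analytic in $k^{-2}$ and tends to $\frac12$.

In the region where $\eta(\varepsilon k)$ varies, $|k|$ is comparable to $\varepsilon^{-1}$, so $f^{(i)}=O(|k|^{i-2})$ and $fLf=O(1)$. That region has $s$-length $O(\varepsilon)$. Consequently,
$$\int fLf\,ds\longrightarrow-b\int_{-s_0}^{s_0}f_0\,ds<0\qquad\text{as }\varepsilon\to0 .$$
Fix $\varepsilon$ so that the integral on the left is negative.

*Step 4: Negative directions for the surface.* Put $y=\log r$. By dilation invariance, the operator $h\mapsto r^3\mathcal L(rh)$ has coefficients independent of $y$. Choose a nonzero $\chi\in C_c^\infty(\mathbb R)$, and set $F=r\,f(s)\,\chi(y/R)$. Since $d\mu=r^2\,dy\,ds$, the second variation of $\mathfrak W$ in the direction $FN$ is
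$$\int F\,\mathcal LF\,d\mu=R\int\chi^2\int fLf\,ds+O(1).$$
This is negative for large $R$. Translating $\chi(y/R)$ in $y$ gives $m$ such functions with disjoint supports, and they span a negative definite subspace.

Choose a smooth closed disc in the sector whose interior contains the projections of these supports. The part of the cone over this disc is a solution with index at least $m$. Its small compactly supported deformations are graphs over the same disc, so it does not minimize the action in its class. Theorem 6.2 provides a second solution with smaller action. $\square$

**Remark.** The discs obtained here are not claimed to be convex. We do not know whether the solution in Theorem 6.3 is unique when $\Omega$ is convex, nor whether $\mathcal M(\gamma,N_o)$ is compact without a bound on the action.

## 8. Appendix: Plane immersions with a prescribed boundary

*Proof of Lemma 2.1.* Put $c=\pi\circ\gamma$. We must show that, up to diffeomorphisms fixing $\partial M$, only finitely many immersions $P:M\to\mathbb R^2$ extend $c$.

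If one exists, $M$ is orientable. Fix an orientation. It suffices to count the orientation-preserving extensions, as the others are treated in the same way. All of them lie on the same side of $c$.

Choose $\varepsilon>0$, depending only on $c$, such that the outer normal segments of length $\varepsilon$ form an immersed collar. Attach this collar to $(M,P)$, obtaining a flat surface $M^+$ immersed in the plane. By Stokes' theorem, its area does not depend on $P$. Each point of $M$ is at distance at least $\varepsilon$ from $\partial M^+$. Hence the Euclidean disc of radius $\varepsilon$ about its image lifts isometrically to $M^+$.

Fix a square grid of mesh $\varepsilon/4$ in the plane. Let $Q\subset M^+$ be the union of those lifts of closed grid squares that meet $M$. Then $M\subset Q$. The lifted squares have disjoint interiors, so their number is bounded independently of $P$. Their images lie in a fixed bounded set. Two of them that intersect do so along a common edge or vertex. Thus there are only finitely many possibilities, up to isomorphism, for the square complex $Q$ together with its map to the plane.

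This map is locally injective, so a lift of each component of $c$ is determined by one of its points. Hence $c$ has finitely many lifts to $Q$. Finally, the lift determines $M$, whose interior is the component of $Q\setminus\partial M$ lying on the prescribed side.

Two extensions with the same complex and the same lift of $c$ therefore differ by a homeomorphism of $M$ that fixes $\partial M$ and commutes with the maps to the plane. Since those maps are immersions, this homeomorphism is a diffeomorphism. $\square$
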